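\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title{Wandering sets, holomorphic vector fields and Gibbs stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Berman's theorem that a compact complex
manifold with big anti-canonical line bundle, which is Gibbs stable at some
level, has no non-trivial holomorphic vector fields. By the Jordan normal
form, such a vector field would have a wandering open set. The translates of
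this set bound the partition function from below by a two-sided geometric
series, which diverges whatever its ratio. The proof applies unchanged to
log pairs. It also extends Berman's vanishing theorem for measure preserving
vector fields from $L^{p}$-densities, $p>1$, to $L^{1}$-densities, and leads
to a short proof of his theorem on vector fields tangent to an irreducible
anti-canonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected compact complex manifold $X$ of dimension $n$ and a
positive integer $k$ for which $N:=\dim H^{0}(X,-kK_{X})$ is positive
(tensor products of line bundles are written additively). A basis
$s_{1},\dots,s_{N}$ of this space gives the Slater determinant
\[
\det S^{(k)}(x_{1},\dots,x_{N}):=\det\big(s_{i}(x_{j})\big),
\]
which is a section of $-kK_{X^{N}}$. It defines a measure on $X^{N}$, whose
total mass is called the \emph{partition function}:
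\begin{equation}\label{eq:Z}
\nu:=\big|\det S^{(k)}\big|^{-2/k},\qquad
\mathcal{Z}_{N}:=\nu(X^{N})\in\,]0,\infty].
\end{equation}
In the terminology of \cite{B18}, $X$ is \emph{Gibbs stable at level $k$}
when $k^{-1}$ times the divisor of $\det S^{(k)}$ is klt. By the usual
analytic description of klt divisors \cite[Section 3]{Ko97}, this says that
$\mathcal{Z}_{N}<\infty$. The purpose of this note is to simplify the proof
of the main result of \cite{B22}.

\begin{thm}[Berman]\label{thm:gibbs}
If $-K_{X}$ is big and $X$ is Gibbs stable at some level $k$, then every
holomorphic vector field on $X$ vanishes identically.
\end{thm}

We also prove the general form of the theorem, where $X$ is a normal variety
with a $\Q$-divisor $\Delta$ that need not be effective (Theorem
\ref{thm:log}).

Three proofs are given in \cite{B22}. The first one is the shortest that we
know of in the literature, and the only one of the three that covers the
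full statement. It uses that the density of $\nu$ lies in $L^{p}_{loc}$ for
some $p>1$ to construct a finite invariant $L^{\epsilon}$-quasi-norm on the
spaces of pluri-anti-canonical sections. The unit ball of the quasi-norm is
bounded, so that Liouville's theorem applies to the orbits of the flow. For
log pairs, finiteness of the quasi-norm is obtained there from the strong
openness theorem \cite{GZ} on a log resolution.

The proof below does without the exponent $p$, the quasi-norm and
Liouville's theorem, and nothing has to be shown to be integrable. Given a
non-trivial vector field, linear algebra produces a meromorphic function $f$
and a time-$\tau$ map $F$ of the flow such that
\[
f\circ F=2f\qquad\text{or}\qquad f\circ F=f+1.
\]
In both cases the images of $U=\{1<\re f<2\}$ under the powers of $F$ are
disjoint. As $F$ multiplies $\nu$ by a constant $c>0$, we get
$\mathcal{Z}_{N}\geq\nu(U^{N})\sum_{j\in\Z}c^{j}=\infty$.

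The same set $U$ gives the following result, which contains
\cite[Theorem 1.2]{B22}. In that theorem $L=-K_{X}$ and $\mu$ has a density
in $L^{p}_{loc}$ for some $p>1$. Here any $L^{1}$-density is allowed.

\begin{thm}\label{thm:mu}
Let $V$ be a holomorphic vector field on a compact normal variety $X$, whose
flow lifts to a big line bundle. If the flow preserves a finite Borel
measure $\mu\neq0$ which puts no mass on proper analytic subsets, then
$V\equiv0$.
\end{thm}

In the last section we count the translates of $U$ with respect to an
infinite measure, and thereby reprove \cite[Theorem 1.3]{B22}.

\begin{thm}[Berman]\label{thm:S}
Let $X$ be a compact complex manifold with $-K_{X}$ big and let $S$ be a
reduced anti-canonical divisor which is non-singular and connected. Then any
holomorphic vector field tangent to $S$ vanishes identically. The same is
true if $S$ is a prime anti-canonical divisor and the varieties $X$ and $S$
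are only assumed to be log terminal.
\end{thm}

For Fano manifolds this was conjectured by Donaldson \cite{Do} and proved in
\cite{B13}, and again in \cite{SW}. The general case is derived in
\cite{B22} from the Gibbs stability of an auxiliary log pair, which is
established by means of inversion of adjunction, alpha-invariants and the
semi-continuity of integrability thresholds. We work on $X$ itself. In the
non-singular case a single integration in polar coordinates replaces these
tools. In the singular case we keep only inversion of adjunction, together
with a log resolution.

\subsection{Relations to earlier work}

Two ingredients of our proof of Theorem \ref{thm:gibbs} are shared with
\cite{B22}: automorphisms rescale the Slater determinant, and bigness makes
a vector field visible on a space of sections.

The mechanism which replaces the analysis comes from the dynamical proofs of
the Borel density theorem. Furstenberg \cite{Fu} showed that a finite
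invariant measure on projective space strongly constrains a linear group,
and Dani \cite{Da} gave a proof based on recurrence. Moskowitz \cite{Mo}
showed that, for a holomorphic representation of a connected complex Lie
group, such a measure is supported on the fixed points. Theorem \ref{thm:mu}
could also be deduced from that statement, by pushing $\mu$ forward under a
Kodaira map, and we claim no novelty for the principle. Our point is that it
applies to Gibbs stability, and that the case needed can be proved in a few
lines, without quoting any of these results.

The alternative between a dilation and a translation mirrors the one between
subgroups $\C^{*}$ and $\C$ in algebraic proofs of the finiteness of
automorphism groups, such as \cite[Proposition 3.4]{LS}. Recurrence for
infinite measures of sublinear growth, which lies behind Section
\ref{sec:S}, is also a known device; see for instance
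\cite[Section 4]{KS}. For the role of Theorem \ref{thm:gibbs} in the
probabilistic construction of K\"ahler--Einstein metrics we refer to
\cite{B18,ABS}.

\section{The proof of Theorem \ref{thm:gibbs} and wandering sets}

\subsection{Setup}

With a view to Section \ref{sec:log}, we allow $X$ to be any irreducible
compact normal variety until Section \ref{subsec:proof}. This has no effect
on the arguments.

\subsubsection{Flows}
A holomorphic vector field $V$ on $X$ generates a holomorphic action
$F_{\tau}$, $\tau\in\C$, which we call its flow. Suppose that the flow lifts
to a line bundle $L$, as it does canonically when $X$ is a manifold and
$L=-K_{X}$. Pull-back then defines a one-parameter group
$F_{\tau}^{*}=e^{\tau A}$ on each of the finite dimensional spaces
$H^{0}(X,mL)$. For two sections $s\not\equiv0$ and $t$,
\begin{equation}\label{eq:quot}
(t/s)\circ F_{\tau}=e^{\tau A}t\,/\,e^{\tau A}s.
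\end{equation}

\subsubsection{Big line bundles}
The line bundle $L$ is \emph{big} if, for some $m$, the Kodaira map defined
by $H^{0}(X,mL)$ has rank $n=\dim X$ at a general point. This is equivalent
to the definition by the growth of $\dim H^{0}(X,mL)$; see
\cite[Section 2.2]{MM}. For such an $m$, the differentials of the quotients
$t/s$ span the cotangent space at a general point. Hence, if $V\not\equiv0$,
some quotient is not invariant under the flow. By \eqref{eq:quot},
\begin{equation}\label{eq:big}
L\text{ big and }V\not\equiv0\ \Longrightarrow\
A\text{ is not a scalar on }H^{0}(X,mL)\text{ for some }m.
\end{equation}

\subsubsection{Measures}
Let $\sigma\not\equiv0$ be a meromorphic section of $-kK$ on a manifold,
locally given by
$\sigma=h\,(\partial_{z_{1}}\wedge\dots\wedge\partial_{z_{d}})^{\otimes k}$.
Then $|\sigma|^{-2/k}$ denotes the measure with local density $|h|^{-2/k}$
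with respect to Lebesgue measure. On a normal variety it is defined on the
regular locus and extended by zero. Every non-empty open set has positive
(possibly infinite) mass. By the change of variables formula,
$F^{*}\big(|\sigma|^{-2/k}\big)=|F^{*}\sigma|^{-2/k}$ for any automorphism
$F$.

\subsection{A wandering open set}

\begin{lem}\label{lem:wander}
Assume that $A$ is not a scalar on $H^{0}(X,mL)$. Then there are a map
$F=F_{\tau_{0}}$ and a non-empty open set $U\subset X$ such that the sets
$F^{j}(U)$, $j\in\Z$, are pairwise disjoint. Moreover, $U$ meets the orbit
of every point outside a proper analytic subset.
\end{lem}

\begin{proof}
The matrix $A$ has two distinct eigenvalues or a non-trivial Jordan block.
So there are non-zero sections $s$ and $t$ with $As=\lambda s$ and
\[
At=(\lambda+a)t,\ \ a\neq0,\qquad\text{or}\qquad At=\lambda t+s.
\]
The flow preserves $\{s\neq0\}$, and on this set \eqref{eq:quot} shows that
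$f:=t/s$ satisfies
\[
f\circ F_{\tau}=e^{a\tau}f\qquad\text{or}\qquad f\circ F_{\tau}=f+\tau,
\]
respectively. Take $\tau_{0}=a^{-1}\log2$ in the first case and $\tau_{0}=1$
in the second, and put
\[
U:=\{s\neq0,\ 1<\re f<2\}.
\]
On $F^{j}(U)$ the function $\re f$ takes its values in $]2^{j},2^{j+1}[$,
respectively in $]j+1,j+2[$, so these sets are disjoint. Along the orbit of
a point where $st\neq0$, the function $f$ takes every non-zero value. Hence
the orbit meets $U$, and in particular $U\neq\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}\label{subsec:proof}

Suppose that $V\not\equiv0$. By \eqref{eq:big}, the lemma applies to
$L=-K_{X}$ and provides $F$ and $U$. Let $F$ act diagonally on $X^{N}$. The
sections $F^{*}s_{i}$ form another basis of $H^{0}(X,-kK_{X})$, so
$F^{*}\det S^{(k)}$ is a non-zero constant multiple of $\det S^{(k)}$. Thus
$F^{*}\nu=c\nu$ for some $c>0$. The sets $F^{j}(U^{N})$ are pairwise
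disjoint and $\nu(U^{N})>0$. Therefore
\[
\mathcal{Z}_{N}\ \geq\ \sum_{j\in\Z}\nu\big(F^{j}(U^{N})\big)
\ =\ \nu(U^{N})\sum_{j\in\Z}c^{j}\ =\ \infty,
\]
and $X$ is not Gibbs stable at level $k$. \qed

\subsection{Proof of Theorem \ref{thm:mu}}

Suppose that $V\not\equiv0$ and take $F$ and $U$ as in Lemma
\ref{lem:wander}. The disjoint sets $F^{j}(U)$ all have the same mass and
$\mu$ is finite, so $\mu(U)=0$. Consequently all the open sets $F_{\tau}(U)$
are null sets. They cover the complement of a proper analytic subset, and
countably many of them suffice. Hence $\mu=0$, a contradiction. \qed

\section{The case of log pairs}\label{sec:log}

\subsection{Setup}

Let $X$ be a compact normal variety and $\Delta$ a $\Q$-divisor, with
coefficients of any sign, such that $K_{X}+\Delta$ is $\Q$-Cartier. Fix a
positive integer $k$ such that $k\Delta$ is integral and
$L:=-k(K_{X}+\Delta)$ is a line bundle. Assume that $N:=\dim H^{0}(X,L)>0$.

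The sections of $L$ are the meromorphic sections $\sigma$ of $-kK_{X}$ on
the regular locus such that $\divi\sigma\geq k\Delta$. The Slater
determinant of a basis of $H^{0}(X,L)$ is thus a meromorphic section of
$-kK_{X^{N}}$, and \eqref{eq:Z} still defines $\nu$ and $\mathcal{Z}_{N}$.
The divisor $k^{-1}\divi\det S^{(k)}$ now includes the pull-backs of
$\Delta$ from the $N$ factors. The pair $(X,\Delta)$ is \emph{Gibbs stable
at level $k$} if $X^{N}$ with this divisor is a klt pair, that is, if
$\mathcal{Z}_{N}<\infty$. This is the definition of \cite[Section 5]{B22}.

\subsection{Gibbs stability and vector fields tangent to $\Delta$}

\begin{thm}[{Berman \cite[Theorem 5.2]{B22}}]\label{thm:log}
If $-(K_{X}+\Delta)$ is big and $(X,\Delta)$ is Gibbs stable at some level
$k$, then every holomorphic vector field tangent to $\Delta$ vanishes
identically.
\end{thm}

\begin{proof}
The flow preserves each component of $\Delta$, since $\C$ is connected. Its
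canonical action on $-kK_{X}$ therefore preserves the condition
$\divi\sigma\geq k\Delta$, so the flow lifts to $L$. Now repeat Section
\ref{subsec:proof}, applying the lemma to $L$ and using the basis of
$H^{0}(X,L)$.
\end{proof}

\begin{rem}
Fractional levels $k$ are also considered in \cite[Section 5.4]{B22}. There
$L$ is a line bundle with $rL\simeq-rk(K_{X}+\Delta)$ for a sufficiently
divisible $r$, and $\nu=|(\det S^{(k)})^{r}|^{-2/(rk)}$. The same proof
applies. Indeed, $L\to rL$ is a covering off the zero sections and $\C$ is
simply connected, so the flow lifts from $rL$ to $L$.
\end{rem}

\begin{rem}
One also recovers the statements of \cite[Theorems 2.6 and 5.4]{B22}, in
which bigness is not assumed: \emph{if a flow tangent to $\Delta$ preserves
a measure $\mu\neq0$ with an $L^{1}$-density, then it acts trivially on
$H^{0}(X,L)$.} The proof of Theorem \ref{thm:mu} shows that $A$ is a scalar
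$\lambda$. Take a section $s\not\equiv0$ and write $\mu=h\,|s|^{-2/k}$, so
that $h\circ F_{\tau}=|e^{\lambda\tau}|^{2/k}h$ almost everywhere. If
$\lambda\neq0$, then $h\circ F_{\tau}=2h$ for some $\tau$. The sets
$\{2^{j}\leq h<2^{j+1}\}$, $j\in\Z$, then all have the same $\mu$-mass. This
is impossible, since their masses add up to $\mu(X)\in\,]0,\infty[$.
\end{rem}

\section{Vector fields tangent to an irreducible anti-canonical divisor}
\label{sec:S}

Let $X$ and $S$ be as in Theorem \ref{thm:S} and let $s$ be a section of
$-K_{X}$ with divisor $S$. In this section $\nu$ denotes the measure
$|s|^{-2}$ on $X\setminus S$, which has infinite mass. Put
\[
W_{m}:=s^{-m}H^{0}(X,-mK_{X}).
\]
This is the space of holomorphic functions on $X\setminus S$ with a pole of
order at most $m$ along $S$.

\subsection{The volume of sublevel sets}

\begin{lem}\label{lem:vol}
If $f\in W_{m}$ is non-constant, then $v(R):=\nu\{|f|\leq R\}$ is finite,
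and $v(R)=O(R^{\epsilon})$ as $R\to\infty$, for every $\epsilon>0$.
\end{lem}

\begin{proof}
Since $X$ is compact and normal, $f$ has a pole along the prime divisor $S$,
of some order $l\geq1$.

\emph{The non-singular case.} Cover $S$ by finitely many unit polydiscs $P$
with coordinates $z=(z_{1},z')$, such that $S=\{z_{1}=0\}$ and
$f=h/z_{1}^{l}$ in a neighborhood of $\overline{P}$. Here $h$ is holomorphic
and $h_{0}(z'):=h(0,z')\not\equiv0$. The complement of the polydiscs has
finite mass. On $P$ the density of $\nu$ is at most $C|z_{1}|^{-2}$, and at
a point where $|f|\leq R$ we have
\[
|h_{0}(z')|\leq|h(z)|+C|z_{1}|\leq(R+C)|z_{1}|.
\]
Integrating first in $z_{1}$ gives
\[
\nu\big(P\cap\{|f|\leq R\}\big)\leq
2\pi C\int\log^{+}\frac{R+C}{|h_{0}(z')|}\,d\mathrm{Leb}(z')=O(\log R),
\]
because $\log|h_{0}|$ is integrable.

\emph{The log terminal case.} We use inversion of adjunction
\cite[Theorem 4.9]{Ko13}: if $S$ is a normal prime divisor on a normal
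variety, $K_{X}+S$ is $\Q$-Cartier and $(S,\mathrm{Diff}_{S}(0))$ is klt,
then $(X,S)$ is plt near $S$. The statement is local, so it applies to $X$,
which is Moishezon and hence an algebraic space \cite{Ar}. In our situation
the different vanishes. Indeed, $X$ is Cohen--Macaulay, so the residue map
$\omega_{X}(S)\to\omega_{S}$ is onto, and the residue of the generator $1/s$
generates $\omega_{S}$. As $X$ and $S$ are log terminal, $(X,S)$ is plt
everywhere.

Pass to a log resolution of $S$ and $\divi f$. The plt property says that
the $n$-form $1/s$ has order $>-1$, hence $\geq0$, along every prime divisor
other than the strict transform $S'$ of $S$. In normal crossing coordinates
the density of $|f|^{-\epsilon}\nu$ is comparable to
$\prod_{i}|z_{i}|^{2a_{i}-\epsilon b_{i}}$, where $a_{i}$ and $b_{i}$ are
the orders of $1/s$ and $f$ along $\{z_{i}=0\}$. We have
$(a_{i},b_{i})=(-1,-l)$ along $S'$ and $a_{i}\geq0$ otherwise. So all the
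exponents exceed $-2$ when $\epsilon>0$ is small enough. For all such
$\epsilon$ the integral $\int|f|^{-\epsilon}d\nu$ is finite, and
$v(R)\leq R^{\epsilon}\int|f|^{-\epsilon}d\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}

Suppose that $V\not\equiv0$ is tangent to $S$. The function
$F_{\tau}^{*}s/s$ has neither zeros nor poles, so it is constant. Thus each
$F_{\tau}$ multiplies $\nu$ by a positive constant. The flow acts on $W_{m}$
by $f\circ F_{\tau}=e^{\tau V}f$, where $V$ is viewed as a derivation. By
bigness we may fix $m$ such that $V$ is non-zero on $W_{m}$. There are two
cases.

\emph{Case 1: $Vf=af$ for some $a\neq0$ and some non-zero $f\in W_{m}$.}
Choose $F=F_{\tau}$ with $f\circ F=2f$ and write $F^{*}\nu=c\nu$. Since $F$
maps $\{|f|\leq R\}$ onto $\{|f|\leq2R\}$, we get $v(2^{j})=c^{j}v(1)$. The
function $f$ takes every non-zero value, so $0<v(1)<v(2)$, and hence $c>1$.
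Then $v(R)$ grows like $R^{\log_{2}c}$, which contradicts Lemma
\ref{lem:vol}.

\emph{Case 2: $V$ is nilpotent on $W_{m}$.} Choose $f\in W_{m}$ such that
$g:=Vf\not\equiv0$ and $Vg=0$. Then $f\circ F_{\tau}=f+\tau g$ and
$g\circ F_{\tau}=g$. Put $F=F_{1}$ and write $F^{*}\nu=c\nu$. As in Lemma
\ref{lem:wander}, the open set
\[
U:=\{x\in X\setminus S:\ g\neq0,\ 1<\re(f/g)<2\}
\]
is non-empty and the sets $F^{j}(U)$ are pairwise disjoint. Fix a non-empty
open set $B\Subset U$. Both $f$ and $g$ are bounded on $B$, so there is a
constant $C$ such that $|f|\leq CJ$ on $F^{j}(B)$ whenever $J\geq1$ and
$|j|\leq J$. Since $c^{j}+c^{-j}\geq2$,
\[
v(CJ)\ \geq\ \nu(B)\sum_{|j|\leq J}c^{j}\ \geq\ J\,\nu(B)
\]
for every positive integer $J$. This again contradicts Lemma \ref{lem:vol}.
\qed

\end{document}
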